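\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\spann}{span}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathbb{O}}
\newcommand{\Qu}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eS}{\mathrm{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
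\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Riemannian foliations on the Cayley planes]{Octonions, Spin(9), and the homogeneity of Riemannian foliations on the Cayley planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Riemannian foliation with leaves of dimension at most five on a connected open subset of the Cayley hyperbolic plane or the Cayley projective plane is given by an isometric Lie group action. No completeness or genericity is assumed. As an application, we show that the singular Riemannian foliations of these spaces with leaves of dimension at most five correspond bijectively to the subalgebras of dimension at most five of $\mathfrak{f}_4^*$ and $\mathfrak{f}_4$, respectively. The result fails for leaves of dimension seven.
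\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

A foliation of a Riemannian manifold is called \emph{Riemannian} if its leaves are locally the fibers of a Riemannian submersion. The basic examples are given by the orbits of maximal dimension of an isometric Lie group action. We call a foliation \emph{homogeneous} if the Killing fields tangent to it span the tangent space of the leaf at each point. For a symmetric space, one would like to know which Riemannian foliations are homogeneous, since these can be studied by Lie theory. For compact Lie groups, compare Grove's problem~\cite[Problem~5.4]{Gr02}.

In this article, we consider this question for the two exceptional symmetric spaces of rank one,
\[
M=\Ca\HH^2=\mathrm{F}_4^*/\Spin(9)\qquad\text{or}\qquad M=\Ca\PP^2=\mathrm{F}_4/\Spin(9).
\]
We write $\g{g}$ for the Lie algebra of Killing fields of~$M$, which is isomorphic to $\g{f}_4^*$ or~$\g{f}_4$. Much of the work on actions and foliations on these spaces concerns the polar case. Polar actions on $\Ca\PP^2$ were classified in~\cite{PT99,GK16}. On $\Ca\HH^2$, those which preserve a totally geodesic subspace were classified by Kollross~\cite{K18}, and those which induce a foliation by D\'{\i}az-Ramos and Lorenzo-Naveiro~\cite{DL26}. Polar foliations of $\Ca\PP^2$, homogeneous or not, have recently been determined by Dom\'{\i}nguez-V\'azquez, Mendes and Radeschi~\cite{DMR26}. Since proper totally geodesic subspaces of $M$ have dimension at most eight, the regular leaves of a non-trivial polar foliation have dimension at least eight. Our result concerns foliations with smaller leaves, for which there are no sections to work with.

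\begin{theorem}\label{th:main}
Let $\cF$ be a smooth Riemannian foliation with leaves of dimension $k\le5$ on a connected open subset $U$ of $\Ca\HH^2$ or $\Ca\PP^2$. Then $\cF$ is homogeneous. More precisely, the Killing fields tangent to $\cF$ form a $k$-dimensional subalgebra of $\g{g}$, and they span the tangent space of the leaf at every point of~$U$.
\end{theorem}

In particular, any Riemannian submersion from a connected open subset of a Cayley plane onto a manifold of dimension at least eleven is locally the orbit map of a group of isometries. On the other hand, the octonionic Hopf fibration gives rise to an inhomogeneous foliation with $k=7$, see Example~\ref{ex:hopf}. Thus the bound in Theorem~\ref{th:main} could be improved by at most one. We have not been able to decide the case $k=6$; the remaining difficulty is described in Section~\ref{sec:concl}.

The model for our result is the theorem of Gromoll and Grove~\cite{GG85,GG88} that Riemannian foliations of round spheres with leaves of dimension at most three are homogeneous. Together with the work of Wilking~\cite{Wi01} and of Lytchak and Wilking~\cite{LW16}, it yields the classification of Riemannian foliations of spheres. It was extended to singular foliations by Radeschi~\cite{R12}. See~\cite{GW09} for Euclidean spaces and~\cite{Mu06} for one-dimensional foliations of compact Lie groups. Regular foliations defined on all of a compact rank one symmetric space are classified in~\cite{RSW26}.

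These homogeneity theorems are global, and their local versions are false in constant curvature, even for $k=1$: the orthogonal trajectories of any family of disjoint totally geodesic hypersurfaces foliating an open set form a Riemannian foliation. In real hyperbolic space, this yields an infinite-dimensional family of globally defined inhomogeneous examples. On $\C\PP^{2n+1}$, the twistor fibration is an inhomogeneous example with $k=2$. The Cayley planes are therefore considerably more rigid than these spaces. To our knowledge, Theorem~\ref{th:main} is new for each $k=1,\dots,5$.

Since Theorem~\ref{th:main} is local, it applies to singular Riemannian foliations in the sense of Molino~\cite{Mo88}. The leaves need not be closed.

\begin{corollary}\label{cor:main}
Let $k\le5$. Assigning to a subalgebra of $\g{g}$ the orbits of the corresponding connected group of isometries defines a bijection between the $k$-dimensional subalgebras of $\g{g}$ and the singular Riemannian foliations of $M$ whose regular leaves have dimension~$k$.
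\end{corollary}

We take from Gromoll and Grove~\cite{GG88} the plan of showing that the fundamental tensors of the foliation are constant along the leaves, and of constructing Killing fields from them. The means are different. In general, the curvature of the local leaf space does not tell which part of it comes from~$M$. We show that the Hessian of its distance function, which is a rational function of the (hyperbolic) cotangent of the distance, has a pole which detects whether two horizontal vectors lie in the same octonionic line. We then show that this relation is infinitesimally rigid on every subspace of $\Ca^2$ of dimension at least eleven.

The article is structured as follows. Section~\ref{sec:octonions} fixes notation for the spin representation of $\Spin(9)$. In Section~\ref{sec:forms} we study quadratic forms on subspaces of~$\Ca^2$, and in Section~\ref{sec:rigid} we deduce the algebraic rigidity theorem. Section~\ref{sec:foliations} contains the analysis of the leaf space. Theorem~\ref{th:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}. Some open questions are collected in the last section.


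\section{\texorpdfstring{Octonions and $\Spin(9)$}{Octonions and Spin(9)}}\label{sec:octonions}

The material in this section is standard, see~\cite{Hv90,BG72}. Let $\Qu=\spann\{1,e_1,e_2,e_3\}$, where $e_1e_2=e_3$, be a quaternion subalgebra of the octonions~$\Ca$. We will use the Moufang identity $m(w(ma))=(mwm)a$ and the rules
\begin{equation}\label{eq:rules}
cm=m\bar c,\qquad (mc)a=m(ac)\qquad\text{for } a,c\in\Qu,\ m\in\Qu^\perp.
\end{equation}
We will also use that $(bc)a=b(ca)$ holds for all $b\in\Ca$ only if $1,a,c$ are linearly dependent.

For $u=(t,w)\in\R\oplus\Ca=\R^9$, define a symmetric endomorphism of $\Ca^2$ by
\[
I_u(a,b)=(ta+\bar wb,\ wa-tb).
\]
Then $I_u^2=|u|^2$. Define a symmetric bilinear map $\pi\colon\Ca^2\times\Ca^2\to\R^9$ by $\la\pi(x,y),u\ra=\la I_ux,y\ra$, that is,
\begin{equation}\label{eq:pi}
\pi\big((a,b),(a',b')\big)=\big(\la a,a'\ra-\la b,b'\ra,\ b'\bar a+b\bar a'\big).
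\end{equation}
The map $\pi(x):=\pi(x,x)$ is the Hopf map and satisfies $|\pi(x)|=|x|^2$.

For a unit vector $u\in\eS^8$, let $L_u$ be the $(+1)$-eigenspace of $I_u$ and let $P_u$ be the orthogonal projection onto it. These $8$-dimensional subspaces are called \emph{lines}. They are the subspaces $\{(a,ma)\colon a\in\Ca\}$, $m\in\Ca$, together with $0\oplus\Ca$. We have $L_u^\perp=L_{-u}$, and $x\in L_u$ holds if and only if $\pi(x)=|x|^2u$. For a unit vector $x\in L_u$, the map
\[
C_x\colon u^\perp\to L_{-u},\qquad C_xw=I_wx,
\]
is a linear isometry. Two consequences are as follows. First, for $0\ne x\in L_u$,
\begin{equation}\label{eq:kernel}
\pi(x,z)=0\quad\Longleftrightarrow\quad z\in L_u\ \text{ and }\ z\perp x.
\end{equation}
Second, if $x,x'\in L_u$ are orthonormal, then $C_{x'}C_x^{-1}$ is a skew-symmetric complex structure on~$L_{-u}$.

The Lie algebra $\spin(9)$ is spanned by the products $I_uI_w$ with $u\perp w$. An isomorphism $\rho\colon\spin(9)\to\g{so}(9)$ is defined by $[\theta,I_w]=I_{\rho(\theta)w}$. It follows that
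\begin{equation}\label{eq:rho}
2\pi(x,\theta x)=\rho(\theta)\pi(x),\qquad\text{and}\qquad 2P_{-u}\theta x=I_{\rho(\theta)u}\,x\quad\text{if }x\in L_u.
\end{equation}
The group $\Spin(9)$ is transitive on the unit sphere of $\Ca^2$, and the stabilizer of $u$ acts on $L_u$ as the full group $\SO(8)$.

Let $\Ca^2=\cH\oplus\cV$ be an orthogonal decomposition with $1\le k=\dim\cV\le6$. Every line meets $\cH$ non-trivially; we write $\cH_u=\cH\cap L_u$. We say that $u\in\eS^8$ is \emph{regular} if $\cV\cap L_u=\cV\cap L_{-u}=0$. In this case
\begin{equation}\label{eq:regular}
\dim\cH_u=8-k,\qquad P_u\cH=L_u,\qquad P_{-u}\cH=L_{-u},
\end{equation}
and the non-zero vectors in $\cH_u$ are also called regular. The non-regular points of $\eS^8$ are the images of the unit sphere of $\cV$ under $\pm\pi$. Hence the regular points form a non-empty Zariski open subset of~$\eS^8$, and the regular vectors form a non-empty Zariski open subset of~$\cH$. In particular, (\ref{eq:rho}) shows that
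\begin{equation}\label{eq:inj}
\theta\in\spin(9),\quad\theta|_\cH=0\quad\Longrightarrow\quad\theta=0.
\end{equation}


\section{\texorpdfstring{Quadratic forms on large subspaces of $\Ca^2$}{Quadratic forms on large subspaces of O2}}\label{sec:forms}

In this section we assume $k\le5$. We call a (possibly vector-valued) quadratic form $q$ on $\cH$ \emph{radial} if it is constant on the unit sphere of $\cH_u$ for each regular~$u$. The obvious examples are the components of
\[
\hat\pi(x)=\big(|x|^2,\pi(x)\big)\in\R\oplus\R^9.
\]

\begin{proposition}\label{prop:radial}
Let $q$ be a real-valued radial quadratic form on~$\cH$.
\begin{enumerate}
\item[(i)] If $\dim(\cV\cap L)\le3$ for every line~$L$, then $q$ is a linear combination of the components of~$\hat\pi$.
\item[(ii)] If $\dim(\cV\cap(\Ca\oplus0))\ge4$, then there is a polynomial $F$ of degree at most two on $\Ca$ such that $q(a,ma)=|a|^2F(m)$ whenever $(a,ma)\in\cH$.
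\end{enumerate}
\end{proposition}

For the proof we complexify, extending all scalar products bilinearly. Then $\hat\pi$ takes values in the nine-dimensional cone
\[
\cC=\{\hat u=(u_0,u)\in\C\oplus\C^9\colon u_0^2=\la u,u\ra\}.
\]
For $\hat u\in\C^{10}$, let $K(\hat u)$ be the quadratic form $v\mapsto\la(u_0+I_u)v,v\ra$ on~$\cV_\C$.

\begin{lemma}\label{lm:image}
If $\hat u\in\cC$ does not lie in $\hat\pi(\cH_\C)$, then $K(\hat u)$ has rank at most $2k-8$.
\end{lemma}

\begin{proof}
Note that $\hat u\neq0$, and let $\Gamma=u_0+I_u$. This symmetric endomorphism has rank~$8$. This is clear if $u_0\ne0$. If $u_0=0$, it follows from $I_u^2=0$ and the fact that $I_uI_{\bar u}+I_{\bar u}I_u$ is a non-zero scalar, where $\bar u$ is the complex conjugate. Furthermore,
\[
\hat\pi(\Gamma z)=2\la\Gamma z,z\ra\,\hat u\qquad\text{for all }z.
\]
Indeed, for real $\hat u$ with $u_0=1$ we have $\Gamma=2P_u$ and the identity is obvious. The general case follows by homogeneity and Zariski density.

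The form $\la\Gamma z,z\ra$ is non-degenerate on the $8$-dimensional space $\Ca^2_\C/\ker\Gamma$. Let $W$ be the image of $\cV_\C$ in this space and let $l=\dim W\le k$. The class of $z$ lies in $W^\perp$ if and only if $\Gamma z\in\cH_\C$. By the hypothesis and the identity above, $W^\perp$ is totally isotropic. Hence $W^\perp\subseteq W$, and the form has rank $l-(8-l)$ on~$W$.
\end{proof}

\begin{lemma}\label{lm:divisor}
Let $\cD\subset\cC$ be an irreducible algebraic cone of dimension~$8$ such that $K(\hat u)$ has rank at most $2k-8$ for all $\hat u\in\cD$. Then there is $e\in\eS^8$ such that $\dim(\cV\cap L_e)\ge4$ and $\cD$ lies in the hyperplane $u_0+\la e,u\ra=0$.
\end{lemma}

\begin{proof}
We have $k\in\{4,5\}$. If $\cV\subset L_e$ for some~$e$, then $K(\hat u)$ is $u_0+\la e,u\ra$ times the scalar product, and the assertion follows. So assume that $\cV$ is not contained in a line. The kernel of the linear map $K$ is defined over~$\R$. It contains no non-zero real point of~$\cC$, because $K(1,u)=0$ with $u\in\eS^8$ means $\cV\subset L_{-u}$. Therefore $\ker K\subset\cC$ implies $\ker K=0$.

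Let $\cK$ be the image of~$K$. It contains the scalar product of~$\cV_\C$. Thus the closure $\cD'$ of $K(\cD)$ is a proper subvariety of~$\cK$, and $\dim\cD'\ge8-\dim\ker K=\dim\cK-2$.

Suppose $\cD'$ has codimension two in~$\cK$. Then $K^{-1}(\cD')$ is irreducible of dimension~$8$, hence equal to~$\cD$. It follows that $\ker K\subset\cC$, so $\dim\cK=10$ and $\dim\cD'=8$. In particular $k=5$. As the forms of rank at most one depend on only five parameters, a generic element of $\cD'$ has rank two and a three-dimensional kernel~$N$. The forms with a given kernel depend on three parameters, so $N$ varies in a family of dimension at least five. The three-dimensional subspaces of $\C^5$ which meet a fixed $N$ in dimension at least two form a variety of dimension four. Hence there are two smooth points of $\cD'$, both of rank two, whose kernels satisfy $\dim(N\cap N')=1$. The tangent spaces of $\cD'$ at these points are $8$-dimensional subspaces of $\cK$, consisting of forms which vanish on $N$ and on~$N'$, respectively. They intersect in dimension at least~$6$. However, the quadratic forms on $\C^5$ vanishing on both $N$ and $N'$ form a space of dimension~$4$. This is a contradiction.

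Thus $\cD'$ is a hypersurface in~$\cK$. If $k=4$, then $\cD'=\{0\}$ and $\dim\cK=1$, so that $\pi$ is constant on the unit sphere of~$\cV$, contrary to our assumption. Hence $k=5$. The determinant is a non-zero real quintic on $\cK$ which vanishes to order at least three along~$\cD'$. It follows that $\cD'$ is a hyperplane, and that it coincides with its complex conjugate. Since it does not contain $K(1,0)$, there is $e\in\R^9$ such that $K(\hat u)\in\cD'$ if and only if $u_0+\la e,u\ra=0$. In particular, all forms
\[
q_u(v)=\la\pi(v)-|v|^2e,\,u\ra,\qquad u\in\R^9,
\]
on $\cV$ have rank at most two. In a linear space of quadratic forms, every member vanishes on the kernel of a member of maximal rank. Hence $\pi(v)=|v|^2e$ on a three-dimensional subspace of~$\cV$. This shows $|e|=1$ and $\dim(\cV\cap L_e)\ge3$.

It remains to exclude equality. We may assume $L_e=\Ca\oplus0$. If equality holds, then $\cV$ contains orthonormal vectors $(a_1,0)$, $(a_2,0)$ and two further vectors whose second components $b_1,b_2$ are orthonormal. The Gram determinant of $q_{(0,w)}$ on these four vectors is the square of
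\[
\la w,b_1\bar a_1\ra\la w,b_2\bar a_2\ra-\la w,b_2\bar a_1\ra\la w,b_1\bar a_2\ra .
\]
This polynomial in $w$ is not zero, since $b_1\bar a_1$ is orthogonal to $b_2\bar a_1$ and to $b_1\bar a_2$. So some $q_u$ has rank at least four, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
For regular $u$, let $f(u)$ be the value of $q$ on the unit sphere of~$\cH_u$. The orthogonal projection onto $\cH_u$ depends rationally on~$u$, and hence so does~$f$. Thus $\hat f(\hat u)=u_0f(u/u_0)$ is a rational function on~$\cC$, homogeneous of degree one. The coordinate ring of $\cC$ is factorial~\cite[Ex.~II.6.5]{Ha77}, so we may write $\hat f=f_1/f_2$ with $f_1,f_2$ homogeneous and coprime. The identity
\begin{equation}\label{eq:f1f2}
q\cdot(f_2\circ\hat\pi)=f_1\circ\hat\pi
\end{equation}
holds at generic vectors of~$\cH$, hence on all of~$\cH_\C$.

Let $\cD$ be an irreducible component of the zero set of $f_2$ in~$\cC$, assuming $f_2$ is not constant. Then $f_1\neq0$ on a dense subset of~$\cD$, and by~(\ref{eq:f1f2}) this subset is disjoint from $\hat\pi(\cH_\C)$. By Lemma~\ref{lm:image}, $\cD$ satisfies the hypothesis of Lemma~\ref{lm:divisor}.

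In case~(i) there is no such~$\cD$. So $f_2$ is constant and $\hat f$ is linear.

In case~(ii), $\Ca\oplus0$ is the only line which meets $\cV$ in dimension at least four. Therefore all zeros of $f_2$ satisfy $u_0+t=0$, where $u=(t,w)$. Consequently the polynomial $m\mapsto f_2(\hat\pi(1,m))$ has no zeros in $\Ca_\C$ and is constant. So $F(m)=\hat f(\hat\pi(1,m))$ is a polynomial, and $q(a,ma)=|a|^2F(m)$ by~(\ref{eq:f1f2}). Since every line meets~$\cH$, we have $|F(m)|\le c\,(1+|m|^2)$ for all $m\in\Ca$ and some constant~$c$. Hence $F$ has degree at most two.
\end{proof}


\section{Infinitesimal rigidity of large subspaces}\label{sec:rigid}

We can now prove that an infinitesimal isometric deformation of $\cH$ in $\Ca^2$ which keeps collinear vectors collinear is trivial.

\begin{theorem}\label{th:rigid}
Let $k\le5$. Let $\psi\colon\cH\to\Ca^2$ be a linear map such that $\la\psi x,x\ra=0$ for all $x\in\cH$ and such that $x\mapsto\pi(x,\psi x)$ is radial. Then $\psi$ is the restriction of a unique element of~$\spin(9)$.
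\end{theorem}

We start with a special case.

\begin{lemma}\label{lm:vertical}
Let $k\le5$ and let $\psi\colon\cH\to\Ca^2$ be linear with $\pi(x,\psi x)=0$ for all $x\in\cH$. Then $\psi=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\psi$ vanishes at each regular unit vector. Using $\Spin(9)$, we may assume that this vector is $(1,0)$. Let $(a,0)\in\cH$. By~(\ref{eq:kernel}), we have $\psi(a,0)=(a',0)$ for some~$a'$, and $\psi(1,0)=(c,0)$ with $\bar c=-c$. Let $y\in\cH$, and let $b$ and $b'$ be the second components of $y$ and~$\psi y$. Polarizing the hypothesis and using~(\ref{eq:pi}), we obtain $b'\bar a+b\bar a'=0$. For $a=1$ this says $b'=bc$. Thus $(bc)\bar a=-b\bar a'$, where $b\in\Ca$ is arbitrary by~(\ref{eq:regular}). Taking $b=1$ gives $\bar a'=-c\bar a$, so $(bc)\bar a=b(c\bar a)$ for all~$b$. If $c\neq0$, it follows that $a\in\spann\{1,c\}$. But $a$ ranges over a space of dimension $8-k\ge3$. Hence $c=0$.
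\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Uniqueness follows from~(\ref{eq:inj}). By~(\ref{eq:rho}) and Lemma~\ref{lm:vertical}, it suffices to find $A\in\g{so}(9)$ with $2\pi(x,\psi x)=A\pi(x)$ on~$\cH$. Note that
\begin{equation}\label{eq:tangent}
\la\pi(x,\psi x),\pi(x)\ra=|x|^2\la x,\psi x\ra=0.
\end{equation}

If no line meets $\cV$ in dimension four or more, then Proposition~\ref{prop:radial}~(i) gives $2\pi(x,\psi x)=|x|^2z+A\pi(x)$ for a vector $z$ and an endomorphism $A$ of~$\R^9$. By~(\ref{eq:tangent}), we have $\la z+Au,u\ra=0$ for all $u\in\eS^8$. So $z=0$ and $A$ is skew-symmetric, as required.

Otherwise we may assume that $\cV$ meets $\Ca\oplus0$ in dimension at least four. Let $\cA\subset\Ca$ be the projection of $\cH$ to the first factor and let $\cB=\{b\colon(0,b)\in\cH\}$. Then $\cA$ is the orthogonal complement of $\cV\cap(\Ca\oplus0)$ in the first factor, and $\dim\cA+\dim\cB\ge11$. Using the stabilizer of $\Ca\oplus0$, we may assume that one of the following holds:
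\begin{enumerate}
\item[(a)] $\cA=\Qu$ and $\dim\cB\ge7$;
\item[(b)] $\cA=\spann\{1,e_1,e_2\}$ and $\cH=\cA\oplus\Ca$.
\end{enumerate}
By Proposition~\ref{prop:radial}~(ii), there are polynomial maps $G\colon\Ca\to\R$ and $F\colon\Ca\to\Ca$ of degree at most two such that $2\pi(x,\psi x)=|a|^2(G(m),F(m))$ for $x=(a,ma)\in\cH$. Since $\pi(x)=|a|^2(1-|m|^2,2m)$, equation~(\ref{eq:tangent}) becomes
\[
G(m)(1-|m|^2)+2\la F(m),m\ra=0.
\]
Comparing homogeneous components, we find
\[
G(m)=2\la z,m\ra,\qquad F(m)=-(1-|m|^2)z+2Sm+E(m),
\]
where $z\in\Ca$, the map $S$ is linear and skew-symmetric, and $E$ is homogeneous quadratic with
\begin{equation}\label{eq:Em}
\la E(m),m\ra=0.
\end{equation}
The map $A(t,w)=(\la z,w\ra,-tz+Sw)$ lies in $\g{so}(9)$. After subtracting $\rho^{-1}(A)$ from~$\psi$, we have
\begin{equation}\label{eq:E}
2\pi(x,\psi x)=\big(0,|a|^2E(m)\big)\qquad\text{for }x=(a,ma)\in\cH .
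\end{equation}
We have to show that $E=0$.

\emph{Case} (a). Let $(a,b)\in\cH$ with $|a|=1$ and let $y\in\cB$. Apply~(\ref{eq:E}) to $(a,b+sy)$ and compare the coefficients of~$s^2$. This shows that $E(y\bar a)$ does not depend on the unit vector $a\in\Qu$. Let $\varphi$ be a real component of~$E$, regarded also as a symmetric bilinear form, and let $J$ be right multiplication by one of $e_1,e_2,e_3$. Then $\varphi(y\cos s+Jy\sin s)$ is independent of $s$ for $y\in\cB$. So the function
\[
y\mapsto\varphi(y)-\varphi(Jy)-2\sqrt{-1}\,\varphi(y,Jy),
\]
which is a complex quadratic form on $(\Ca,J)$, vanishes on a real hyperplane and hence identically. Therefore the symmetric endomorphism representing $\varphi$ commutes with the right multiplications by $e_1,e_2,e_3$. By~(\ref{eq:rules}), the composition of these three maps has the eigenspaces $\Qu$ and~$\Qu^\perp$, and they act irreducibly on both. It follows that $E(m)=|m'|^2w'+|m''|^2w''$ for some $w',w''\in\Ca$, where $m'$ and $m''$ are the components of $m$ in $\Qu$ and~$\Qu^\perp$. Now (\ref{eq:Em}) forces $w'=w''=0$.

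\emph{Case} (b). Write $\psi=(\psi_1,\psi_2)$ and $\beta(b)=\psi_1(0,b)$. By (\ref{eq:pi}), (\ref{eq:Em}) and~(\ref{eq:E}), we have
\[
\pi\big(x,\psi x-(0,\tfrac12E(m)a)\big)=0\qquad\text{for }x=(a,ma),\ a\in\cA .
\]
By~(\ref{eq:kernel}) this implies $\psi_2(x)-\frac12E(m)a=m\psi_1(x)$. The terms of degree two in $m$ give $E(m)a=-2m\beta(ma)$. Hence $E(m)=-2m\beta(m)$ and
\begin{equation}\label{eq:beta}
m\,\beta(ma)=(m\,\beta(m))\,a\qquad\text{for all }m\in\Ca,\ a\in\cA.
\end{equation}
Let $w=\beta(1)$ and $\beta_0(m)=\beta(m)-wm$. By the Moufang identity, $\beta_0$ also satisfies~(\ref{eq:beta}). Taking first $m=1$ and then $m=e_1$, $a=e_2$, we see that $\beta_0$ vanishes on~$\Qu$. Let $0\neq m\in\Qu^\perp$ and $c=\beta_0(m)$. Polarizing~(\ref{eq:beta}) yields $h\beta_0(ma)=(hc)a$ for all $h\in\Qu$. For $h=1$ we get $\beta_0(ma)=ca$. For $h=e_2$, $a=e_1$ we then get $e_2(ce_1)=(e_2c)e_1$, so $c\in\Qu$ by~(\ref{eq:rules}). Now (\ref{eq:beta}) reads $m(ca)=(mc)a=m(ac)$. Thus $c$ commutes with $e_1$ and $e_2$ and is real. For the same reason $\beta_0(me_1)=ce_1$ is real, so $c=0$. We have shown that $E(m)=-2m(wm)$. Finally, (\ref{eq:Em}) gives $\la wm,1\ra=0$ for all~$m$, so $w=0$.
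\end{proof}

The next lemma will be used to control the derivatives of the elements of $\spin(9)$ obtained from Theorem~\ref{th:rigid}.

\begin{lemma}\label{lm:prolong}
Let $k\le6$. Let $\eta\colon\cH\to\spin(9)$ be a linear map such that $\eta(x)x=0$ and $\eta(x)\cH\subseteq\cV$ for all $x\in\cH$. Then $\eta=0$.
\end{lemma}

\begin{proof}
Let $u$ be regular and let $x,x'\in\cH_u$ be orthonormal. Since $\eta(x)x=0$, equation~(\ref{eq:rho}) shows $\rho(\eta(x))u=0$, so $\eta(x)$ preserves $L_u$ and~$L_{-u}$. In particular, $\eta(x)x'\in\cV\cap L_u=0$. Because $\eta(x)$ annihilates both $x$ and~$x'$, both $C_x$ and $C_{x'}$ intertwine $\rho(\eta(x))$ with~$\eta(x)$. So on $L_{-u}$ the map $\eta(x)$ commutes with the skew-symmetric complex structure $J=C_{x'}C_x^{-1}$.

For $y\in\cH$ we have $\eta(x)y=-\eta(y)x$, and hence by~(\ref{eq:rho})
\[
\eta(x)P_{-u}y=-P_{-u}\eta(y)x=-\tfrac12C_x\,\rho(\eta(y))u .
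\]
The same formula holds for~$x'$. By~(\ref{eq:regular}), it follows that $\eta(x')=J\eta(x)$ on~$L_{-u}$. The left hand side is skew-symmetric. The right hand side is a product of two commuting skew-symmetric maps and thus symmetric. Therefore $\eta(x)$ vanishes on~$L_{-u}$. Using $C_x$, we see that $\rho(\eta(x))=0$. So $\eta$ vanishes on all regular vectors.
\end{proof}


\section{Riemannian foliations}\label{sec:foliations}

Let $\varepsilon=-1$ if $M=\Ca\HH^2$ and $\varepsilon=1$ if $M=\Ca\PP^2$. We normalize the metric so that the sectional curvature lies between $\varepsilon$ and~$4\varepsilon$. Each tangent space $T_pM$ is identified with $\Ca^2$ up to an element of the holonomy group $\Spin(9)$. Thus the lines in $T_pM$ and the subalgebra $\spin(9)_p\subset\g{so}(T_pM)$ are well defined and preserved by parallel transport. The curvature tensor $R$ is parallel, is annihilated by $\spin(9)_p$, and satisfies
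\begin{equation}\label{eq:jacobi}
R(y,x)x=\varepsilon(y+3P_uy)\qquad\text{for a unit vector }x\in L_u\text{ and }y\perp x.
\end{equation}
The map $\xi\mapsto(\xi_p,(\nabla\xi)_p)$ is a linear isomorphism $\g{g}\to T_pM\oplus\spin(9)_p$, and every Killing field satisfies $\nabla_y(\nabla\xi)=R(y,\xi)$, cf.~\cite{Ko55}.

The following example is well known, see e.g.~\cite{R14}.

\begin{example}\label{ex:hopf}
On a punctured geodesic ball around $o\in M$, consider the $7$-spheres $\exp_o\{x\in L_u\colon|x|=r\}$. They are the fibers of a Riemannian submersion onto a warped product of an interval and~$\eS^8$. A Killing field tangent to them on an open set is tangent to them everywhere, by analyticity. So it is given by an element $\theta\in\spin(9)_o$ with $\rho(\theta)=0$, and hence vanishes. Thus this foliation is not homogeneous on any open set.
\end{example}

Now let $\cF$ be a Riemannian foliation with leaves of dimension $1\le k\le6$ on an open set $U\subseteq M$. Let $\cV$ be the distribution tangent to the leaves and let $\cH=\cV^\perp$. Working locally, we assume that the leaves are the connected fibers of a Riemannian submersion $\varpi\colon U\to\bar U$. A vector field is \emph{basic} if it is the horizontal lift of a vector field on~$\bar U$. Recall from~\cite{GW09} that for basic fields $X,Z$ and a vertical field~$W$, the bracket $[X,W]$ is vertical, the horizontal part of $\nabla_XZ$ is basic, and its vertical part is skew-symmetric in $X$ and~$Z$. For two points $p,q$ in the same leaf, the \emph{holonomy} is the linear isometry $h\colon\cH_p\to\cH_q$ which maps $X_p$ to $X_q$ for all basic~$X$.

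For $x\in\cH_p$ and $v\in\cV_p$ we define
\[
B_xv=\nabla_vX\in T_pM,
\]
where $X$ is a basic field with $X_p=x$. For horizontal $x,y$ and vertical $v,w$ we have
\begin{equation}\label{eq:B}
\la B_xv,y\ra=-\la B_yv,x\ra,\qquad\la B_xv,w\ra=\la B_xw,v\ra .
\end{equation}

Let $x\in\cH_p\cap L_u$ be a regular unit vector. Then $P_u$ is injective on~$\cV_p$. For $y\in\cH_p\cap x^\perp$, let $v_y$ be the unique vector $v\in\cV_p$ which minimizes $|P_u(y+v)|$. Then $P_u(y+v_y)$ is the orthogonal projection of $y$ onto $L_u\cap(P_u\cV_p)^\perp=\cH_p\cap L_u$. Put
\[
\alpha_x(y)=|P_u(y+v_y)|^2,\qquad\beta_x(y)=2\la B_xv_y,y\ra+\la B_xv_y,v_y\ra .
\]
Note that $\alpha_x(y)=|y|^2$ if and only if $y\in L_u$. Note also that the map $y\mapsto v_y$ is onto~$\cV_p$. Indeed, given $v$, there is $y\in\cH_p$ with $P_uy=-P_uv$ by~(\ref{eq:regular}), and this $y$ is orthogonal to~$x$.

\begin{proposition}\label{prop:holonomy}
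Let $h\colon\cH_p\to\cH_q$ be the holonomy and let $x$ and $hx$ be regular unit vectors. Then $\alpha_{hx}(hy)=\alpha_x(y)$ and $\beta_{hx}(hy)=\beta_x(y)$ for all $y\in\cH_p\cap x^\perp$. In particular, if $y$ lies in the line through~$x$, then $hy$ lies in the line through~$hx$.
\end{proposition}

\begin{proof}
For small $t>0$ let $p'=\exp_p(-tx)$. Let $r$ be the distance from $p'$ in~$M$, let $\bar r$ be the distance from $\varpi(p')$ in~$\bar U$, and let $r_0=\bar r\circ\varpi$. The functions $r$ and $r_0$ are smooth near~$p$, and both have gradient $x$ at~$p$. The number
\[
N_t(y)=\Hess\bar r\,(d\varpi(y),d\varpi(y))
\]
is defined in terms of $\bar U$, $d\varpi(x)$ and $d\varpi(y)$. So it does not change when $p,x,y$ are replaced by $q,hx,hy$. We will show that the function $t\mapsto N_t(y)$ determines $\alpha_x(y)$ and~$\beta_x(y)$.

Let $\lambda=\cot t$ if $\varepsilon=1$ and $\lambda=\coth t$ if $\varepsilon=-1$. By~(\ref{eq:jacobi}),
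\[
\Hess r\,(z,z)=\lambda|z|^2-\varepsilon\lambda^{-1}|P_uz|^2\qquad\text{for }z\perp x.
\]
The gradient of $r_0$ is basic. Hence for $v\in\cV_p$,
\[
\Hess r_0\,(y+v,y+v)=N_t(y)+2\la B_xv,y\ra+\la B_xv,v\ra .
\]
Near $p$, the function $r-r_0$ is non-negative and vanishes on $\exp_{p'}(\cH_{p'})$. This submanifold is mapped locally diffeomorphically to~$\bar U$. Therefore the kernel of $\Hess(r-r_0)$ at $p$ contains a complement of~$\cV_p$. So there is $v\in\cV_p$ such that $y+v$ lies in this kernel. It follows that $\lambda N_t(y)$ is a critical value of the quadratic polynomial
\[
v\mapsto-\varepsilon|P_u(y+v)|^2-\lambda\big(2\la B_xv,y\ra+\la B_xv,v\ra\big)+\lambda^2|y+v|^2
\]
on~$\cV_p$. For $\lambda=0$ this polynomial has the non-degenerate critical point~$v_y$. So it has a unique critical point for all but finitely many~$\lambda$, and its critical value is a rational function of $\lambda$ whose expansion at $\lambda=0$ is
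\[
-\varepsilon\,\alpha_x(y)-\lambda\,\beta_x(y)+O(\lambda^2).
\]
This rational function agrees with $\lambda N_t(y)$ for all large~$\lambda$, and is thus determined by it.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $k\le5$. For each $v\in\cV_p$ there is a unique $\theta_v\in\spin(9)_p$ such that $\theta_vx=B_xv$ for all $x\in\cH_p$. The map $v\mapsto\theta_v$ is a smooth homomorphism of vector bundles.
\end{corollary}

\begin{proof}
Let $\psi x=B_xv$. Then $\la\psi x,x\ra=0$ by~(\ref{eq:B}). Choose a curve $c$ in the leaf with $c'(0)=v$. Let $h_s\colon\cH_p\to T_pM$ be the holonomy from $p$ to $c(s)$, followed by parallel transport back along~$c$. Then $\psi$ is the derivative of $h_s$ at $s=0$. Let $u$ be regular and let $x,x'\in\cH_p\cap L_u$ be unit vectors. Regularity is an open condition, so Proposition~\ref{prop:holonomy} gives $\pi(h_sx)=\pi(h_sx')$ for small~$s$. Differentiating, we obtain $\pi(x,\psi x)=\pi(x',\psi x')$. Thus Theorem~\ref{th:rigid} applies. Linearity and smoothness follow since restriction to $\cH$ is an injective homomorphism of vector bundles, by~(\ref{eq:inj}).
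\end{proof}


\section{Homogeneity of Riemannian foliations with small leaves}\label{sec:proof}

We keep the notation of Section~\ref{sec:foliations} and assume $1\le k\le5$. For $v\in\cV_p$, let $s(v)\in\g{g}$ be the Killing field with value $v$ and covariant derivative $\theta_v$ at~$p$. Then
\[
\g{h}_p=s(\cV_p)
\]
is a $k$-dimensional subspace of~$\g{g}$ which depends smoothly on~$p$. We will show that it does not depend on~$p$.

For a vertical field $W$ and any vector field~$Y$, put $\nabla'_WY=\nabla_WY-\theta_WY$. This defines a connection on $TU$ along each leaf, for which the metric and the curvature tensor $R$ are parallel. We call $Y$ \emph{invariant} if $\nabla'_WY=0$ for all vertical~$W$. By the definition of~$\theta$, basic fields are invariant. Consequently $\nabla'$ preserves $\cH$ and~$\cV$.

\begin{lemma}\label{lm:derivative}
Let $W$ be a vertical field and consider the function $\sigma=s(W)\colon U\to\g{g}$. Let $Y$ be an invariant field which is either basic or vertical. Then the Killing field
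\[
\eta=d\sigma(Y_p)-s([Y,W]_p)
\]
vanishes at~$p$, and $\nabla_Z\eta=\nabla'_W\nabla_YZ$ holds at $p$ for every basic field~$Z$.
\end{lemma}

\begin{proof}
Note that $[Y,W]$ is vertical. For each $q\in U$, the Killing field $\sigma(q)$ has value $W_q$ and covariant derivative $\theta_{W_q}$ at~$q$. We differentiate these two relations in the direction~$Y_p$. It follows that at $p$ the Killing field $d\sigma(Y_p)$ has the value
\[
\nabla_YW-\theta_WY=\nabla_YW-\nabla_WY=[Y,W]
\]
and the covariant derivative $\nabla_Y(\theta_W)-R(Y,W)$. We apply the latter to $Z$ and use $\theta_WZ=\nabla_WZ$. The result is
\[
\nabla_Y\nabla_WZ-\theta_W\nabla_YZ-R(Y,W)Z=\nabla'_W\nabla_YZ+\nabla_{[Y,W]}Z .
\]
The last term equals $\theta_{[Y,W]}Z$, and the assertion follows.
\end{proof}

\subsection{Horizontal derivatives}\label{subsec:hor}
Fix $W$ and~$p$, and apply Lemma~\ref{lm:derivative} to a basic field $Y=X$. The Killing field $\eta$ depends only on $x=X_p$, since a basic field which vanishes at $p$ vanishes along the leaf through~$p$. Let $\eta(x)\in\spin(9)_p$ be its covariant derivative at~$p$. As the horizontal part of $\nabla_XZ$ is basic, we have
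\[
\eta(x)Z_p=\nabla'_W(\nabla_XZ)^{\cV}.
\]
This vector is vertical, and it is skew-symmetric in $X$ and~$Z$. By Lemma~\ref{lm:prolong}, we have $\eta(x)=0$. We obtain two conclusions:
\begin{equation}\label{eq:hor}
d\sigma(\cH_p)\subseteq\g{h}_p,\qquad\text{and}\qquad\nabla_XZ\text{ is invariant for all basic }X,Z.
\end{equation}

\subsection{Vertical derivatives}\label{subsec:ver}
For basic fields $X,Z$, the field $R(Z,X)X$ is invariant. By (\ref{eq:jacobi}) and~(\ref{eq:regular}), the span of the values at $p$ of these fields and of the basic fields contains $L_u$ and $L_{-u}$ for each regular~$u$. So it is all of~$T_pM$. Taking vertical parts and shrinking~$U$, we find a frame of $TU$ consisting of basic fields and invariant vertical fields.

\begin{lemma}\label{lm:Binv}
If $X$ is basic and $V$ is vertical and invariant, then $\nabla_VX$ is invariant.
\end{lemma}

\begin{proof}
We have to show that the scalar products of $\nabla_VX=B_XV$ with the members of the frame are constant along the leaves. For a basic field~$Z$,
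\begin{equation}\label{eq:const}
\la B_XV,Z\ra=\la\nabla_XV,Z\ra=-\la V,\nabla_XZ\ra
\end{equation}
is constant along the leaves by~(\ref{eq:hor}).

Let $p,q$ lie in the same leaf, and let $h\colon T_pM\to T_qM$ be the linear map which takes the frame at $p$ to the frame at~$q$. It extends the holonomy and preserves the metric and the curvature tensor. By~(\ref{eq:jacobi}), it maps lines to lines. Let $x\in\cH_p$ be a regular unit vector and let $y\in\cH_p\cap x^\perp$. Then $hx$ is regular and $v_{hy}=hv_y$. By Proposition~\ref{prop:holonomy} we have $\beta_{hx}(hy)=\beta_x(y)$. The first summands in these two expressions agree by~(\ref{eq:const}). Since $y\mapsto v_y$ is onto, we conclude that
\[
\la B_{hx}hv,hv\ra=\la B_xv,v\ra\qquad\text{for all }v\in\cV_p .
\]
By density, this holds for all $x\in\cH_p$. Polarizing with the help of~(\ref{eq:B}) completes the proof.
\end{proof}

Now apply Lemma~\ref{lm:derivative} to an invariant vertical field $Y=V$. By Lemma~\ref{lm:Binv}, the covariant derivative of $\eta$ at $p$ vanishes on~$\cH_p$. So $\eta=0$ by~(\ref{eq:inj}). This shows
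\begin{equation}\label{eq:ver}
d\sigma(\cV_p)\subseteq\g{h}_p .
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $k\ge1$. By (\ref{eq:hor}) and~(\ref{eq:ver}), all derivatives of the local sections of the subbundle $p\mapsto\g{h}_p$ of $U\times\g{g}$ lie in this subbundle. Since $U$ is connected, $\g{h}=\g{h}_p$ is independent of~$p$. By construction, the elements of $\g{h}$ are vertical at each point of $U$ and span the vertical space there.

Conversely, let $\xi$ be a Killing field tangent to~$\cF$. Its local flow preserves~$\cV$, and hence~$\cH$. So for basic~$X$, the bracket $[X,\xi]$ is both vertical and horizontal, and thus zero. This means $\nabla_x\xi=B_x\xi_p$ for $x\in\cH_p$, so $\xi=s(\xi_p)\in\g{h}$. Therefore $\g{h}$ is the set of all Killing fields tangent to~$\cF$, which is a subalgebra of~$\g{g}$.
\end{proof}

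\begin{proof}[Proof of Corollary~\ref{cor:main}]
We use the following standard properties of a singular Riemannian foliation of~$M$, see \cite[Ch.~6]{Mo88} and~\cite{AT08}. The union of the regular leaves is open, dense and connected, and the foliation is Riemannian on it. Every point $q$ has a neighborhood $S$ in its leaf, with a tubular neighborhood in which each plaque has constant distance from $S$ and is mapped submersively onto $S$ by the closest point projection.

Suppose the regular leaves have dimension $k\le5$, and let $\g{h}$ be the subalgebra given by Theorem~\ref{th:main}. Let $q$ and $S$ be as above. The elements of $\g{h}$ annihilate the squared distance from $S$ at regular points, and hence everywhere in the tubular neighborhood. So their local flows preserve $S$ and commute with the projection. Let $p$ be a regular point which projects to~$q$. Since $\g{h}$ spans the tangent space of the leaf at~$p$, it spans $T_qS$ at~$q$. Hence the leaves are the orbits of the connected group with Lie algebra~$\g{h}$.

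Conversely, let $\g{h}'$ be a subalgebra of dimension $k\le5$. The orbits of the corresponding connected group form a singular Riemannian foliation with regular leaves of some dimension $k'\le k$. By Theorem~\ref{th:main}, the Killing fields tangent to it form a $k'$-dimensional algebra. This algebra contains~$\g{h}'$. Thus $k'=k$, and $\g{h}'$ is determined by the foliation.
\end{proof}


\section{Some concluding remarks}\label{sec:concl}

Does Theorem~\ref{th:main} hold for $k=6$? The assumption $k\le5$ enters its proof only through Theorem~\ref{th:rigid}. So a six-dimensional Riemannian foliation is homogeneous if and only if the conclusion of Corollary~\ref{cor:theta} holds for it. Theorem~\ref{th:rigid} itself is false for $k=6$. If $\cH=\spann\{1,e_1\}\oplus\Ca$ and $\psi$ is right multiplication by~$e_1$, then $\pi(x,\psi x)=0$ on~$\cH$, although $\psi\ne0$. Hence more geometric information is needed in this dimension.

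The proof of Proposition~\ref{prop:holonomy} uses little more than the fact that the Hessian of the distance function is an explicit trigonometric expression, which is the case in every symmetric space. It would be interesting to know what its poles reveal about Riemannian foliations of the exceptional symmetric spaces of higher rank.


\end{document}
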